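\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\ka}{{\kappa}}
\newcommand{\be}{{\beta}}
\newcommand{\ga}{{\gamma}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\Si}{{\Sigma}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof. }}

\title[Almost all stiff lattice 2-spheres are knotted]
{Almost all stiff 2-spheres in the\\ 4-dimensional lattice are knotted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice sphere is an embedded 2-sphere made of unit squares of $\Z^4$.
We choose a lattice sphere of area $n$ at random, with a penalty for each edge along which it bends.
If the penalty is large enough, then the sphere is knotted with probability $1-e^{-\Omega(n)}$.
This proves the Frisch--Wasserman--Delbr\"uck conjecture for stiff 2-spheres in the whole lattice. Earlier results needed confinement to a tube.
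If the sphere also attracts itself strongly, then every knot type has probability at least $e^{-O(n^{3/4})}$ and the analogue of Kesten's pattern theorem is false.
The two regimes are separated by a phase transition.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brief summary}
Frisch and Wasserman \cite{FW} and Delbr\"uck \cite{Del} conjectured that a long ring polymer is knotted with high probability.
For polygons in $\Z^3$ this was proved by Sumners and Whittington \cite{SW} and by Pippenger \cite{Pip}.
Both proofs rest on the pattern theorem of Kesten \cite{Kes}, which says that every admissible local pattern occurs with positive density on almost every self-avoiding walk.

The same conjecture makes sense for 2-spheres in $\Z^4$.
Soteros, Sumners and Whittington \cite{SSW} proved it for spheres confined to a tube of fixed cross-section, see also \cite{ASSW}.
In the whole lattice it has remained open, because no pattern theorem for self-avoiding spheres is available.

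We prove the conjecture in the whole lattice, with an exponential rate, for spheres of sufficiently large stiffness.
We also show that the exponential rate and the pattern theorem both fail under strong self-attraction.
Our proofs do not cover small stiffness, so the case of the uniform distribution is still open.

\subsection{Random 2-spheres in the hypercubic lattice}
Vertices, edges and planes will always belong to the lattice $\Z^4$. In particular, a \emph{plane} is spanned by two coordinate directions.
Put $Q(v,r)=v+[-r,r]^4$.

\st{Definition 1.1.}
A \emph{plaquette} is a unit square of the lattice.
A \emph{lattice sphere} is a finite union $S$ of plaquettes that is homeomorphic to the 2-sphere.
Its \emph{area} is the number of plaquettes, which is even.
An edge of $S$ is \emph{bent} if its two plaquettes are not coplanar.
A \emph{contact} is a pair of vertices of $S$ joined by a lattice edge that is not in $S$.
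Let $b(S)$ and $c(S)$ be the numbers of bent edges and contacts.
For a \emph{stiffness} $\ka\ge0$ and an \emph{attraction} $\be\in\R$, put
$$w(S)=e^{\be c(S)-\ka b(S)},\qquad Z_n=\sum w(S),$$
where the sum is over lattice spheres of area $n$ up to translation.
The \emph{random sphere} of area $n$ equals $S$ with probability $w(S)/Z_n$.
\medskip

For $\be=0$ this is the self-avoiding surface with a bending energy, which was studied in $\Z^3$ by Janse van Rensburg \cite{JvR}.
Every smooth 2-knot is isotopic to a lattice sphere \cite{BHV}.

\st{Definition 1.2.}
Let $S,T$ be lattice spheres.
Remove from $(S^4,T)$ a small open ball around an interior point of a plaquette.
A \emph{$T$-ball} of $S$ is a 4-ball $B\subset\R^4$ such that $(B,B\cap S)$ is homeomorphic to the resulting pair, preserving the ambient orientation.
If $S$ has $m$ disjoint $T$-balls, then we say that $S$ has $m$ \emph{summands} $T$.

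\subsection{Main results}
Throughout, $n$ is a sufficiently large even integer.

\st{Theorem 1.3.}
For every lattice sphere $T$ there is $\ka_0$ with the following property.
If $\ka\ge\ka_0$ and $\be\le0$, then there is $a>0$ such that the random sphere of area $n$ has at least $an$ summands $T$ with probability at least $1-e^{-an}$.
In particular, if $\be\le 0$ and $\ka$ exceeds an absolute constant, then the random sphere is unknotted with exponentially small probability.
\medskip

A knot can be inserted only where there is room for it, and a surface may be packed so tightly that no local change is possible.
We exclude tight packings by computing the free energy to leading order in $e^{-\ka}$.
The leading term comes from bumps of unit size, and contacts obstruct bumps.
Hence a typical sphere is flat and has no contacts near most of its vertices, see Proposition~3.3.
There the sheets can be pushed aside to make room, see Lemma~3.4.

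The next result shows that tight packings are a real obstacle.
The \emph{free energy} $f(\be,\ka)=\lim n^{-1}\log Z_n$ exists by Lemma~2.2.

\st{Theorem 1.4.}
There is $\lambda>0$ such that the following holds for all $\ka\ge\lambda$ and $\be\ge2\lambda$.
\smallskip

\noindent
(i) For every lattice sphere $T$, knotted or not, there is $C$ such that the random sphere of area $n$ is isotopic to $T$ with probability at least $e^{-Cn^{3/4}}$.
\smallskip

\noindent
(ii) There is $C$ such that the random sphere has at most $Cn^{3/4}$ bent edges with probability at least $1-e^{-n^{3/4}}$.
So no local pattern containing a bent edge occurs with positive density.
\smallskip

\noindent
(iii) We have $f(\be,\ka)=2\be$, and the function $f(\cdot,\ka)$ is not analytic on $(0,\infty)$.
\medskip

In contrast, Madras \cite{Mad} proved a pattern theorem for lattice animals and trees that allows general local weights.
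By Theorem~1.4(ii) there is no such theorem for lattice spheres.

\medskip\noindent
\emph{Outline.}
Section~2 describes a lattice sphere in terms of its bent edges.
Section~3 proves Theorem~1.3 and section~4 proves Theorem~1.4.
A counting lemma used in section~4 is deferred to the Appendix.

%==================================================

\section{Describing lattice spheres by sheets and creases}

\subsection{The free energy exists}
This subsection adapts the standard concatenation argument, see \cite{DFJ}.
Lattice spheres of every large even area exist, see Lemma~4.4.

\st{Lemma 2.1.}
(i) There are at most $6\cdot5^n$ lattice spheres of area $n$ up to translation.

\noindent
(ii) Every lattice sphere has a plaquette in the hyperplane where a given coordinate is maximal, and likewise where it is minimal.

\pf
(i) There are 6 directions for a first plaquette.
Repeatedly take the first edge, in a fixed order, that lies in exactly one known plaquette.
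There are 5 choices for its other plaquette.

(ii) An extreme vertex lies in at least 3 plaquettes.
At most 2 of them contain the edge that leaves the hyperplane.
\qed
\medskip

Given lattice spheres $S,S'$, choose a plaquette $g\subset S$ with maximal $x_1$ and a plaquette $g'\subset S'$ with minimal $x_1$.
Rotate $S'$ about the $x_1$-axis and translate it so that $g'=g+2e_1$.
Replace $g,g'$ by the 8 side plaquettes of the prism between them.
We call the result the \emph{join} of $S$ and $S'$.
It is their connected sum.

\st{Lemma 2.2.}
The limit $f(\be,\ka)$ over even $n$ exists, is finite and is continuous in $\be$.

\pf
Spheres of areas $n,m$ have a join of area $n+m+6$.
Its weight differs from $w(S)w(S')$ by a bounded factor.
Given $n$, the middle of the prism is at the unique level of $x_1$ below which the join has area $n+3$.
So the join determines $S$, and determines $S'$ up to 24 rotations.
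Hence $Z_{n+m+6}\ge a_0Z_nZ_m$ for some $a_0>0$, and $\log(a_0Z_{n-6})$ is superadditive.
It is $O(n)$ by Lemma~2.1(i), because $c(S)=O(n)$.
Fekete's lemma gives the limit.
The bound $c(S)=O(n)$ also makes it Lipschitz in $\be$.
\qed

\subsection{Any crease has at least 12 edges}
Here we find the cheapest ways for a surface to bend.

\st{Definition 2.3.}
A vertex of $S$ is \emph{bent} if it lies on a bent edge.
Otherwise it is \emph{flat}, and its four plaquettes lie in one plane, called the plane of this vertex.
A \emph{crease} is a connected component of the graph formed by the bent edges.
A \emph{sheet} is a maximal set of plaquettes connected across edges that are not bent.
Each sheet lies in a plane, and each bent edge belongs to exactly two sheets.
\medskip

For a plane $\Pi$, let $\Ga_\Pi$ be the boundary modulo 2 of the set of plaquettes of $S$ lying in $\Pi$.
It consists of bent edges, and each bent edge belongs to exactly two of the cycles $\Ga_\Pi$.

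\st{Lemma 2.4.}
Any crease $G$ has at least 12 edges.
If it has exactly 12, then it is the 1-skeleton of a unit 3-cube and one of the following holds:

\noindent
(i) $S$ is the boundary of the cube;

\noindent
(ii) $G$ is a \emph{bump}: exactly one face of the cube is missing from $S$;

\noindent
(iii) $G$ is a \emph{neck}: exactly two opposite faces are missing from $S$.

\noindent
The 8 coplanar plaquettes surrounding a missing face belong to $S$.

\pf
Each $G\cap\Ga_\Pi$ is a union of components of $\Ga_\Pi$, so it is a cycle modulo 2.
Suppose that an edge of $G$ crosses a hyperplane $H=\{x_i=t+\frac12\}$, $t\in\Z$.
Then each of the two cycles through this edge crosses $H$ again.
So every point of $G\cap H$ has companions in $G\cap H$ in two perpendicular directions.
This is impossible with fewer than 4 points.
The two cycles through one edge use 3 coordinate directions, hence $G$ has at least 12 edges.

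If there are exactly 12, then $G$ crosses only 3 such hyperplanes, one for each of 3 directions.
So $G$ is the skeleton of a unit cube, and the nonzero cycles $G\cap\Ga_\Pi$ are the boundaries of its 6 faces.
At a vertex of a face, the plaquettes of $S$ in the plane of that face are either the face itself or the other three.
If two adjacent faces were missing, then the prolongation of their common edge would lie in 4 plaquettes of $S$.
This leaves the cases (i)--(iii).
\qed
\medskip

To \emph{flatten} a bump, replace the five faces of its cube by the sixth.
This deletes one crease and changes nothing at the vertices of the other creases.
The next lemma uses the fact that $S$ has genus 0.

\st{Lemma 2.5.}
If $S$ has $\nu$ necks and $b'$ bent edges outside the necks, then $\nu\le b'/2$.

\pf
Each neck joins the two sheets that surround its missing faces.
Consider the graph whose vertices are these sheets and whose edges are the necks.
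The curve around the middle of a neck separates $S$, so this graph is a forest.
Hence it has at least $\nu$ vertices.

Let $F$ be one of these sheets, so $F$ is not a single plaquette.
If an edge of $F$ belongs to a neck, then $F$ surrounds a missing face of that neck, and the edge lies in the interior of the bounding rectangle of $F$.
Each side of this rectangle contains a bent edge of $F$.
So $F$ has at least 4 bent edges outside the necks, and $4\nu\le2b'$.
\qed

%==================================================

\section{Stiff spheres contain every given knot many times}

In this section $\be\le0$, $q=e^{-\ka}$ and $\ep=q^{12}$.

\subsection{The sheets of a stiff sphere keep apart}
A plaquette has 4 unit normal vectors, so a free sheet offers 4 positions for a bump per plaquette.

\st{Lemma 3.1.}
We have $f(\be,\ka)\ge4\ep-O(\ep^2)$ as $\ka\to\infty$, uniformly in $\be\le0$.

\pf
Start with the boundary of $[0,L]^3\times\{0\}$.
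There are $M=24(L-10)^2$ positions for a bump on plaquettes at distance at least 5 from the edges of this cube.
Choose $m=\lfloor\ep M\rfloor$ of them on plaquettes at mutual distance at least 5.
Each choice excludes fewer than 500 positions, so there are at least $(M-500m)^m/m!$ possibilities.
The resulting spheres have area $n=6L^2+4m$, no contacts and $12L+12m$ bent edges.
Therefore
$$Z_n\ge q^{12L}(1-500\ep)^m\,\frac{m^m}{m!}.$$
Letting $L\to\infty$ gives $f\ge4\ep\,(1+\log(1-500\ep))/(1+16\ep)$.
\qed

\st{Lemma 3.2.}
There is an absolute constant $C_0$ such that, for all large $\ka$,
$$\sum q^{b(S)}\le6\exp(C_0q^{12.1}n).$$
The sum is over lattice spheres without bumps, up to translation, of area greater than 6 and at most $n$.

\pf
For a crease $G$ with $j$ edges, put $y(G)=q^{12.1}$ if $j=12$ and $y(G)=q^{0.95j}$ if $j\ge13$.
By Lemma~2.4 the creases with 12 edges are necks.
Lemma~2.5 gives $12\nu+b'\ge12.1\nu+0.95b'$, so $q^{b(S)}\le\prod_Gy(G)$.

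\emph{Decorate} a crease by all plaquettes of $S$ at its vertices.
There are at most $C_1^j$ decorated creases with $j$ edges through a given edge, where $C_1$ is absolute.
Since $0.95\cdot13>12.1$, the sum $Y$ of their weights $y(G)$ is $O(q^{12.1})$.

Explore $S$ from a first plaquette, which has 6 possible directions.
At each step take the first edge that lies in exactly one known plaquette.
If it is not bent, record a symbol of weight 1 and add the coplanar plaquette beyond it.
If it is bent, record its decorated crease $G$ with weight $y(G)$ and add all plaquettes of the decoration.

The sphere has at most $2n$ edges, so the process stops after at most $2n$ steps, and the record determines $S$.
No crease is recorded twice and all $y(G)\le1$.
Hence $q^{b(S)}$ is at most the product of the recorded weights.
At each step the possible symbols have total weight at most $1+Y$.
So the sum is at most $6(1+Y)^{2n}$.
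\qed
\medskip

A vertex $v\in S$ is \emph{$R$-clear} if $Q(v,R)$ contains neither a bent vertex nor a vertex of a contact.

\st{Proposition 3.3.}
For every integer $R\ge1$ there is $\ka_0$ such that, if $\ka\ge\ka_0$ and $\be\le0$, the random sphere of area $n$ has fewer than $n/2$ $R$-clear vertices with exponentially small probability.

\pf
Put $\rho=1/(100(2R+1)^4)$.
A sphere $S$ of area $n$ has $n+2$ vertices.
If fewer than $n/2$ are $R$-clear, then $(2b+2c)(2R+1)^4\ge n/2$, that is $b+c\ge25\rho n$.
By Lemma~2.1(i) the spheres with $b>\rho n$ have total weight at most $6\cdot5^nq^{\rho n}$.
This is at most 6 for large $\ka$.

Suppose that $b\le\rho n$.
At most $16b$ contacts involve a bent vertex, so at least $8\rho n$ contacts join two flat vertices.
Flatten all bumps of $S$ to get a sphere $S_0$ without bumps, of area greater than 6.
Let $g$ be a plaquette of $S_0$ and let $e$ be one of its 4 unit normal vectors.
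Call $(g,e)$ \emph{free} if no vertex of $g+e$ lies in $S_0$.
Then $S$ is obtained from $S_0$ by creating bumps at a set of free pairs.

A contact $\{u,u+e\}$ between flat vertices of $S$ survives in $S_0$.
For each of the 4 plaquettes $g$ at $u$, the pair $(g,e)$ is not free.
A pair $(g,e)$ arises in this way from at most 4 contacts.
So $S_0$ has at most $(4-8\rho)n$ free pairs.

If $S$ has $m$ bumps, then $w(S)\le q^{b(S_0)}\ep^m$.
By Lemma~3.2 all these spheres $S$ have total weight at most
$$6\exp(C_0q^{12.1}n)\,(1+\ep)^{(4-8\rho)n}\le6\exp\big((4-7\rho)\ep n\big)$$
for large $\ka$.
Lemma~3.1 gives $f\ge(4-\rho)\ep$ for large $\ka$, and $Z_n=e^{fn+o(n)}$.
\qed

\subsection{Any 2-knot can be inserted at a clear vertex}
A \emph{box} is a product of intervals with integer ends.
Two planes that meet a box and meet each other also meet each other inside the box, as one sees coordinate by coordinate.

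We say that $S$ is \emph{flat in a box} $Q$ if all its vertices in $Q$ are flat.
Then $S\cap Q$ is the union of the rectangles $\Pi\cap Q$, where $\Pi$ runs over the planes of these vertices.
These planes are pairwise disjoint.

\st{Lemma 3.4.}
For every lattice sphere $T$ there is $R$ with the following property.
If $v$ is an $R$-clear vertex of $S$, then $S$ can be changed inside $Q(v,R)$, without decreasing its area, into a lattice sphere that has a $T$-ball inside $Q(v,R)$.

\pf
We first describe a single push, then use pushes to empty a box, and finally attach $T$.
\smallskip

\noindent
\emph{Step 1.}
Let $S$ be flat in a box $Q=I\times Q_0$, where $I$ is the range of $x_i$.
Each of its planes in $Q$ either contains the direction $e_i$ or lies at some \emph{level} $x_i=t$.
Suppose that $t,t+1\in I$, and that $\Pi+e_i$ misses all planes at level $t+1$ for every plane $\Pi$ at level $t$.

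The prisms $(\Pi\cap Q)+[0,1]e_i$ over the planes at level $t$ are disjoint 3-balls.
They meet $S$ only in their bases, since a plane containing the direction $e_i$ and meeting a prism would meet its base.
Replace each base by the rest of the boundary of its prism.
This \emph{push} gives a lattice sphere of no smaller area.
It is flat in the box obtained by shrinking $Q_0$ by 1 on every side.
In that box, level $t$ has moved to level $t+1$ and nothing else has changed.
\smallskip

\noindent
\emph{Step 2.}
Suppose also that there are no contacts inside $Q$ and that $I\supset[0,2h-1]$.
For $j=0,\dots,h-1$ we can push level $2j$ to level $2j+1$, because an obstruction would be a contact inside $Q$.
Then, for $j=h-1,\dots,0$ in this order, push level $2j+1$ through empty levels to level $h+j$.

This takes at most $2h^2$ pushes.
After shrinking $Q_0$ by $2h^2$ on every side, the levels $0,\dots,h-1$ are empty, and the old level $0$ has moved to level $h$.
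In the part $0\le x_i\le h-1$ of the box only the old planes containing the direction $e_i$ remain.
So the surface is still flat there and has no contacts.
\smallskip

\noindent
\emph{Step 3.}
After a translation and a rotation, $v=0$ and its plane is $\Pi_0=\{x_3=x_4=0\}$.
Fix $h$ larger than the diameter of $T$ plus 2.
Apply Step~2 for $i=1,2,3$ in turn, with parameters $h_1,h_2,h_3=h$, each time inside the part of the box obtained before.
Choose $h_2$, then $h_1$, then $R$ so large that in the end the ranges of $x_1,x_2$ have length at least $2h$ and the range of $x_4$ contains $[-h,h]$.

After the first two applications all remaining planes are parallel to $\Pi_0$, and $\Pi_0$ is among them.
After the third, the part $0\le x_3<h$ of the box misses the surface, and $\Pi_0$ has moved to level $x_3=h$.

By Lemma~2.1(ii) we can rotate $T$ so that it has a plaquette $g$ parallel to $\Pi_0$ with maximal $x_3$.
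Place $T$ in the empty part with $g$ at $x_3=h-1$, $x_4=0$, in the middle of the ranges of $x_1,x_2$.
Replace $g$ and $g+e_3$ by the 4 side faces of the cube between them.
The part $0\le x_3\le h-\frac12$ of the box is a $T$-ball.
\qed

\subsection{Spheres with few summands are exponentially rare}
The remaining argument follows the insertion scheme of Kesten \cite{Kes} and Madras \cite{Mad}.

\medskip\noindent
\emph{Proof of Theorem 1.3.}
Take $R$ from Lemma~3.4 and $\ka_0$ from Proposition~3.3.
Call $v\in\Z^4$ a \emph{site} of $S$ if $Q(v,R)$ contains a $T$-ball of $S$.
This depends only on $S\cap Q(v,R)$.
A sphere with $m$ sites has at least $m/(4R+1)^4$ summands $T$.

Put $m=\lfloor\theta n\rfloor$, where $\theta>0$ will be small.
Let $W$ be the total weight of the spheres of area $n$ with at least $n/2$ $R$-clear vertices and fewer than $m$ sites.
By Proposition~3.3 it is enough to show that $W/Z_n$ is exponentially small.
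Below, $\eta,A_1,A_2$ are positive constants independent of $\theta$ and $n$.

In each such sphere $S$, fix $\lceil\eta n\rceil$ $R$-clear vertices $v$ whose cubes $Q(v,R)$ are disjoint.
Choose any $m$ of them and apply Lemma~3.4 at each.
The new sphere $S'$ has area between $n$ and $n+A_1m$ and weight at least $e^{-A_1m}w(S)$.
It has at most $A_1m$ sites, and the chosen vertices are among them.

To recover $S$ and the choice from $S'$, we specify a subset of the sites of $S'$ and the old contents of $m$ cubes.
There are $e^{O(m)}$ ways to do this. Hence
$$\binom{\lceil\eta n\rceil}{m}W\le A_2^m\sum_{N=n}^{n+A_1m}Z_N\le\big(A_2e^{A_1f}\big)^m\,e^{o(n)}Z_n$$
by Lemma~2.2, since $f>0$.
The binomial coefficient is at least $(\eta/\theta)^m$.
Choosing $\theta$ with $\eta/\theta\ge2A_2e^{A_1f}$ gives $W/Z_n\le2^{-m}e^{o(n)}$.

For the last statement, let $T$ represent the spun trefoil.
If $S$ has a $T$-ball, then van Kampen's theorem writes $\pi_1(\R^4-S)$ as an amalgam over a meridian, with the trefoil group as one factor.
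This group is not cyclic, so $S$ is knotted.
\qed

%==================================================

\section{Stiff self-attracting spheres crystallise}

Let $p(S)$ be the number of lattice edges with exactly one end in $S$, and put $k(S)=b(S)+p(S)$.
A sphere of area $n$ has $2n$ edges and $n+2$ vertices, so $8(n+2)=2(2n+c)+p$. Thus
$$w(S)=e^{\be(2n+8)}\,e^{-\be p(S)/2-\ka b(S)}.\eqno(*)$$
We will bound the number of spheres in terms of $k(S)$ alone, whatever their area.

\subsection{A packed sphere has no isolated defects}
Distances in this subsection are measured in the maximum norm, unless stated otherwise.

\st{Definition 4.1.}
A finite set $X\subset\Z^4$ is \emph{gapless} if, for every $x\in X$, the distances from $x$ to the points of $X$ form an interval of integers.

Fix a vertex $o$ of a lattice sphere $S$.
For each sheet $F$, let $\ell(F)$ be the number of its bent edges.
Choose a vertex $v_F\in F$ nearest to $o$ in the edge graph of $S$.
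The \emph{ray} of $F$ is a straight lattice path of length $\ell(F)$ that starts at $v_F$ and lies in the plane of $F$. It may leave $S$.
The \emph{defect set} $X(S)$ consists of the bent vertices, the vertices of $S$ with a lattice neighbour outside $S$, and the vertices of all rays.
\medskip

Since $\sum\ell(F)=2b$, we have $|X(S)|\le2b+p+4b\le6k(S)$.
Also, $\ell(F)$ is at least the width of $F$ in either direction of its plane.

\st{Lemma 4.2.}
The set $X=X(S)$ is gapless.

\pf
Suppose not.
Then there are $x\in X$ and $r\ge1$ such that $X$ has a point outside $Q=Q(x,r)$ but misses the set $\Si$ of lattice points of $\partial Q$.
Let $U$ be the set of interior lattice points of $Q$.
\smallskip

\noindent
\emph{Step 1: the surface near $\partial Q$.}
If $\Si$ missed $S$, then the connected union of $S$ and all rays would lie on one side of $\partial Q$, which is false.
A vertex of $\Si\cap S$ is not in $X$, so all its lattice neighbours are in $S$.
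As $\Si$ is connected, every point of $\Si$ is a flat vertex of $S$.

If $\Pi$ is the plane of a point of $\Si$, then $\Pi\cap\Si$ is connected, so all its points have the plane $\Pi$.
Thus these planes partition $\Si$.
Consider the function $u=1-\sum_\Pi{\bf1}_\Pi$ on the lattice points of $Q$.
Each term is independent of some coordinate.
So the alternating sum of $u$ over the 16 corners of any box in $Q$ is zero.
Take the box spanned by a point $z\in U$ and a corner of $Q$.
Its other 15 corners lie in $\Si$, where $u=0$. Hence $u(z)=0$.

So the planes also partition $U$, and exactly $(2r-1)^2$ of them meet $U$.
For each of these planes $\Pi$, let $\ga_\Pi\subset S$ be the boundary of the square $\Pi\cap Q$.
The plaquettes of $S$ with a vertex in $U$ form a compact surface $D$ whose boundary consists of the curves $\ga_\Pi$.
No component of $D$ is closed, since $S$ is connected and $D\ne S$.
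\smallskip

\noindent
\emph{Step 2: each component of $D$ has only one boundary curve.}
Suppose that a component has at least two.
The closure of its complement in the sphere $S$ is a disjoint union of at least two discs.
Choose one of these discs, $E$, that does not contain $o$, and let $\ga_\Pi$ be its boundary.
All plaquettes meeting $\ga_\Pi$ belong to one sheet $F\subset\Pi$, and $\ell(F)\ge2r$.

The plaquettes along the outer side of $\ga_\Pi$ lie in $E$.
Every plaquette of $F$ outside $Q$ is joined to one of them within $F$ without crossing $\ga_\Pi$, so it lies in $E$ too.
A path in $S$ from $o$ to the interior of $E$ passes through a vertex of $\ga_\Pi\subset F$.
Therefore $v_F$ lies in the square $\Pi\cap Q$.
The ray of $F$ then meets $\Si$, a contradiction.
\smallskip

\noindent
\emph{Step 3: the components of $D$ are flat squares.}
Let $D_\Pi$ be the component bounded by $\ga_\Pi$.
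Its orthogonal projection to $\Pi$ has degree 1 modulo 2 over the square $\Pi\cap Q$.
So each of the $(2r-1)^2$ interior lattice points of the square is the image of a vertex of $D_\Pi$, and this vertex lies in $U$.

There are $(2r-1)^2$ disjoint components and $|U|=(2r-1)^4$.
Hence the projection is injective on $D_\Pi\cap U$.
The vertices of $\ga_\Pi$ are flat, so $D_\Pi$ has no edge normal to $\Pi$.
Thus $D_\Pi=\Pi\cap Q$, and every lattice point of $Q$ is a flat vertex of $S$.

It follows that $x$ can belong to $X$ only by lying on the ray of a sheet $F$.
This ray misses $\Si$, so it starts in $U$.
Then $F$ contains a square $\Pi\cap Q$ and $\ell(F)\ge2r$.
So the ray meets $\Si$ after all, a contradiction.
\qed

\st{Proposition 4.3.}
There is an absolute constant $C_2$ such that at most $C_2^k$ lattice spheres $S$, up to translation, have $k(S)=k$.

\pf
By Lemma~4.2 and Lemma~A.1 of the Appendix, there are $e^{O(k)}$ possible sets $X(S)$ up to translation.
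At each point of $X(S)$ there are at most $2^{24}$ possibilities for the incident plaquettes of $S$.
All bent vertices lie in $X(S)$, so these data determine every cycle $\Ga_\Pi$.
A finite set of plaquettes in a plane is determined by its boundary modulo 2.
Hence the data determine $S$.
\qed

\subsection{Any knot type is represented by an almost perfect crystal}
It remains to bound the weight of one knot type from below.

\st{Lemma 4.4.}
For every lattice sphere $T$ and every large even $n$, there is a lattice sphere $S$ of area $n$, isotopic to $T$, with $k(S)=O(n^{3/4})$.

\pf
It is enough to construct unknotted spheres, since we can then take the join with $T$.
Put $L=\lceil n^{1/4}\rceil$ and consider the comb
$$B=\Big([L,L+1]\times[0,L]\times[1,2m]\Big)\cup\bigcup_{i=1}^m[0,L]^2\times[2i-1,2i]\subset\R^3.$$
It is a 3-ball.
Its boundary contains all $2m(L+1)(L+2)$ lattice points of its bounding box, so it has area $2m(L+1)(L+2)-2$.
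Take the largest $m$ for which this area is at most $n-4$.
Then $2m\le L^2$, and the missing area is even and $O(L^2)$.

Attaching the tail $[L+1,L+1+j]\times[0,1]\times[1,2]$, $j\ge1$, adds $4j$ to the area.
Attaching also the cube $[L+1,L+2]\times[1,2]^2$ adds 2 more.
So we obtain a ball $B'$ whose boundary has area exactly $n$.

Let $y:[1,2m]\to\R^2$ be an initial part of the lattice path that runs through $\{1,\dots,L\}^2$ row by row, in alternating directions.
The map $(x_1,x_2,t)\mapsto(x_1,x_2,y(t))$ embeds $B'$ in $\R^4$ and sends unit cubes to unit cubes.
The image $S$ of $\partial B'$ bounds a ball, so it is unknotted.

All but $O(L^3)$ plaquettes of $S$ lie in the disjoint parallel squares $[0,L]^2\times\{y(t)\}$, $t=1,\dots,2m$.
Hence $b(S)=O(L^3)$.
The vertex set of $S$ differs by $O(L^3)$ points from a full box with sides $O(L)$.
Hence $p(S)=O(L^3)$.
\qed

\medskip\noindent
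\emph{Proof of Theorem 1.4.}
Choose $\lambda\ge1+\log C_2$ so large that $f(0,\ka)>0$ for $\ka\ge\lambda$, using Lemma~3.1.
Divide all weights by $e^{\be(2n+8)}$.
By $(*)$ and Proposition~4.3, the spheres of area $n$ with $k(S)=k$ now have total weight at most $e^{-k}$.
So all spheres of area $n$ together have weight at most 1.
The sphere of Lemma~4.4 has weight at least $e^{-Cn^{3/4}}$, where $C$ depends on $\be,\ka,T$.
This proves (i) and the equality $f(\be,\ka)=2\be$.

The probability that $k(S)\ge t$ is at most $2e^{-t}e^{Cn^{3/4}}$.
Taking $t=(C+2)n^{3/4}$ proves (ii).

If $f(\cdot,\ka)$ were analytic on $(0,\infty)$, then it would equal $2\be$ there.
Lemma~2.2 would give $f(0,\ka)=0$, contrary to the choice of $\lambda$.
This proves (iii).
\qed

%==================================================

\section*{Appendix: counting gapless sets}

We count by dyadic scales, as in the entropy estimates of Fr\"ohlich and Spencer \cite{FS}.

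\st{Lemma A.1.}
There are $e^{O(m)}$ gapless subsets of $\Z^4$ with at most $m$ points, up to translation.

\pf
Let $X$ be gapless with diameter $\Delta$, so $\Delta<m$.
Let $J\ge0$ be the least integer with $2^J>\Delta$, and translate $X$ into $[0,2^J)^4$.
Let $N_j$ be the number of half-open dyadic cubes of side $2^j$ that meet $X$.

Fix $j$ with $1\le j\le J$.
Every $x\in X$ is at distance at least $\Delta/2\ge2^{j-2}$ from some point of $X$.
As $X$ is gapless, at least $2^{j-2}$ points of $X$ lie within distance $2^{j-2}$ of $x$.
They belong to the dyadic cube of $x$ and its 80 neighbours.
Choosing one $x$ in each occupied cube gives $2^{j-2}N_j\le81m$.
Therefore $N_1+\dots+N_J\le324m$.

The set $X$ is determined by $J\le m$ and by listing, for each occupied cube from the largest scale downwards, which of its 16 subcubes are occupied.
This list has at most $16\cdot324m$ binary digits.
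\qed

\end{document}
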